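\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\abs}[1]{\vert#1\vert}
\newcommand{\Abs}[1]{\Vert#1\Vert}
\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\pa}{\partial}
\newcommand{\dt}{\partial_t}
\newcommand{\dz}{\partial_z}
\newcommand{\eps}{\varepsilon}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\mfa}{{\mathfrak a}}
\newcommand{\mfb}{{\mathfrak b}}
\newcommand{\proj}{{\mathfrak P}}
\newcommand{\bN}{{\mathbf N}}
\newcommand{\bU}{{\mathbf U}}
\newcommand{\bt}{{\mathbf t}}
\newcommand{\be}{{\mathbf e}}
\newcommand{\ns}{\nabla^\sigma}
\newcommand{\nd}{\nabla^\delta}
\newcommand{\ds}{\partial^\sigma}
\newcommand{\curls}{\operatorname{curl}^\sigma}
\newcommand{\dives}{\operatorname{div}^\sigma}
\newcommand{\ul}{\underline}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
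\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\title[Water waves with vorticity by horizontal viscosity]{Well-posedness and shallow-water stability of water waves with vorticity: a short proof by horizontal viscosity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper we give a short, self-contained proof of the theorem of Castro and Lannes on water waves with vorticity: their equations have a unique solution on a time interval of size $1/\eps$, with bounds that are uniform in the shallow water limit. We straighten the fluid domain and replace $\dt$ by $\dt-\nu\Delta$, with $\Delta$ the horizontal Laplacian, in both the kinematic and the momentum equations. The new system is solved by contraction and keeps the symmetric structure of the Euler equations. A single energy estimate then gives the limit $\nu\to0$, the lifespan and the shallow water bounds.
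\end{abstract}

\maketitle

\section{Introduction}

\subsection{General setting}

Consider a layer of ideal fluid of unit density, lying between a flat bottom $z=-H_0$ and the graph of a function $\zeta(t,X)$, where $X\in\R^d$ and $d=1,2$. Its velocity $\bU$ and its pressure $P$ obey
\begin{equation}\label{Euler}
\dt\bU+\bU\cdot\nabla_{X,z}\bU=-\nabla_{X,z}P-g\be_3,\qquad \nabla_{X,z}\cdot\bU=0 .
\end{equation}
The velocity is tangent to the bottom, the surface moves with the fluid, and $P$ vanishes on it. Two numbers describe the regime: the ratio $\eps$ of the amplitude to the depth, and the squared ratio $\mu$ of the depth to the wavelength. To justify shallow water models one needs solutions on a time interval of size $1/\eps$, with bounds that survive the singular limit $\mu\to0$.

For irrotational flows such results were obtained in \cite{AL,Iguchi}, from the formulation of Zakharov \cite{Zakharov} and Craig--Sulem \cite{CS}. With vorticity, there are many proofs of local well-posedness in a fixed geometry, for instance \cite{Lindblad,CoutandShkoller,ZhZh,ShatahZeng,WZZZ,IPTT}, but they do not follow the dependence on $\mu$. Castro and Lannes \cite{CL} extended the Zakharov--Craig--Sulem formulation to rotational flows. They proved that it is locally well posed \cite[Theorem 4.7]{CL}, and that the lifespan and the bounds are uniform \cite[Theorem 5.1]{CL}; see \cite{Melinand} for an extension. These two theorems are the ones we prove again here.

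Much of the difficulty is in the construction of a solution. The energy estimates rest on a cancellation at the surface that smoothing operators tend to destroy, and the vertical transport cannot be smoothed by Fourier multipliers. The scheme of \cite{CL} combines a horizontal mollifier, a vertical mollifier, a dispersive term and two corrections of the divergence of the vorticity, and it involves two successive limits. The closest work to ours is that of Fradin \cite{Fradin}, who also allows variable density and topography. He obtains uniform estimates directly on \eqref{Euler}, without the formulation of \cite{CL}. To construct the solution he moves to a second, semi-Lagrangian, system of coordinates in which there is no vertical transport.

Our proof uses one system of coordinates and one approximation parameter, and it does not smooth the data. It is based on two observations.
\begin{enumerate}
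\item In the straightened domain, replace $\dt$ by $\dt-\nu\Delta$ in the equations for \emph{both} the surface and the velocity. No new boundary condition is needed. The new material derivative commutes with the physical gradient up to an explicit term (Lemma \ref{lemcomm}), and the cancellation at the surface remains exact. The energy estimate is therefore made once, uniformly in $\mu$ and $\nu$.
\item One div-curl problem, solved by an integration in $z$ and the Lax--Milgram theorem, supplies all the elliptic theory. It defines the pressure gradient, reconstructs the velocity from the unknowns of \cite{CL}, and shows that the energy of \cite{CL} is equivalent to a Sobolev norm. We need no vector potential and no shape derivative formula.
\end{enumerate}
The other ingredients are known. As in \cite{MR,CL,Fradin}, tangential derivatives are estimated through a form of Alinhac's good unknown \cite{Alinhac,LannesJAMS}, and normal derivatives through the vorticity. The use of the tangential velocity as a potential for its horizontal derivatives, in Step 3 of \S\ref{sectproofDC}, comes from \cite{CL}. Choosing the pressure so that the divergence is transported is classical in a fixed domain \cite{BB}. Other artificial viscosities have been used for free boundaries in Lagrangian variables \cite{CoutandShkoller,CHS}, and a horizontal diffusion of the layer thickness is used in \cite{BD} for stratified flows.

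\medbreak

Section \ref{sect2} states the result (Theorem \ref{main}) and introduces the regularized equations. Section \ref{sect3} deals with the div-curl problem. In Section \ref{sect4} we solve the regularized equations and let $\nu\to0$. Section \ref{sect5} translates the outcome into the variables of \cite{CL}.

\subsection{Notations}\label{sectnota}

- $\cS=\R^d\times(-1,0)$. The traces of $f$ at $z=0$ and at $z=-1$ are $\ul f$ and $f_b$.\\
- Vector fields $v=(v_h,v_3)$ have three components; if $d=1$, they do not depend on $X_2$. The operators $\nabla=(\pa_1,\pa_2)$, $\Delta$ and $\Lambda=(1-\Delta)^{1/2}$ are horizontal. We set $(a_1,a_2)^\perp=(-a_2,a_1)$ and $\Pi=\nabla\Delta^{-1}\nabla^T$.\\
- The index $j$ and the multi-indices $\alpha,\beta$ are horizontal. The indices $k,l$ run over $1,2,3$ and are summed when repeated.\\
- Norms on $\R^d$ are written $\abs{\cdot}$ and norms on $\cS$ are written $\Abs{\cdot}$; the subscript $2$ stands for $L^2$. We write $\psi\in\dot H^2$ if $\nabla\psi\in H^1$, and such functions are taken modulo constants.\\
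- $N\geq5$ is an integer, and $\delta=\sqrt\mu$ with $0<\mu\leq\mu_0$. We set $\nd=(\nabla,\delta^{-1}\dz)$, $H^0_\delta=L^2(\cS)$ and, for $s\geq1$,
$$
\Abs{f}_{H^s_\delta}=\Abs{f}_2+\Abs{\nd f}_{H^{s-1}},\quad\mbox{so that}\quad
\Abs{f}_{H^s}\lesssim\Abs{f}_{H^s_\delta}\lesssim\delta^{-1}\Abs{f}_{H^s}.
$$
- $\proj=\abs{D}(1+\delta\abs{D})^{-1/2}$ and $\abs{f}_{H_0^{-1/2}}=\abs{\proj^{-1}f}_2$.\\
- $[\pa^\beta,f,g]=\pa^\beta(fg)-f\pa^\beta g-g\pa^\beta f$.\\
- Constants may always depend on $N$ and $\mu_0$, and those in $\lesssim$ depend on nothing else. $C(\cdot)$ is a nondecreasing function of its arguments.\\
- Besides the Sobolev, trace, interpolation and Moser inequalities, we use Friedrichs' lemma (see \cite[Lemma II.1]{DL}): if $J$ is a standard mollifier and $c$ is Lipschitz, then $[J,c]\pa$ and $[\pa J,c]$ are bounded on $L^2$ by a multiple of the Lipschitz constant of $c$, and $[J,c]\pa\to0$ strongly as $J\to1$.

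\section{A regularized formulation of the equations}\label{sect2}

\subsection{Statement of the main result}

Let $h=1+\eps\zeta$ and $\sigma=\delta(1+z)h$. The map $(X,z)\mapsto(X,\sigma)$ sends $\cS$ onto the fluid domain, measured in wavelengths. It turns the physical derivatives into the commuting operators
$$
\ds_3=(\delta h)^{-1}\dz,\qquad \ds_i=\pa_i-(\pa_i\sigma)\ds_3\quad(i=t,1,2),
$$
from which we form $\ns=(\ds_1,\ds_2,\ds_3)$, $\dives$ and $\curls$. We also set
$$
\bN=(-\nabla\sigma,1),\qquad \bt_j=\be_j+(\pa_j\sigma)\be_3,\qquad v_\parallel=\ul{v_h+v_3\nabla\sigma},
$$
and we note that $\bt_j\cdot\ns=\pa_j$.

The unknown of \cite{CL} is $\Theta=(\zeta,\psi,\omega)$, where $\dives\omega=0$. The velocity $U=(V,W)$ is the solution of
\begin{equation}\label{defU}
\curls U=\omega,\quad \dives U=0,\quad U_\parallel=\nabla\psi+\nabla^\perp\Delta^{-1}(\ul{\omega\cdot\bN}),\quad W_b=0
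\end{equation}
(see Proposition \ref{propNRJ}), and the equations are
\begin{equation}\label{ZCS}
\left\lbrace
\begin{array}{l}
\dt\zeta-\delta^{-1}\ul{U\cdot\bN}=0,\\[1mm]
\dt\psi+\zeta+\frac\eps2\abs{U_\parallel}^2-\frac\eps2\abs{\ul\bN}^2\ul W^2-\eps\Delta^{-1}\nabla^\perp\cdot\big(\ul{\omega\cdot\bN}\;\ul V\big)=0,\\[1mm]
\ds_t\omega+\eps U\cdot\ns\omega=\eps\,\omega\cdot\ns U.
\end{array}\right.
\end{equation}
Our $\delta\ns$, $\delta U$, $\delta W$ and $\omega$ are called $\nabla^{\sigma,\mu}$, $U^\mu$, $w$ and $\omega_\mu$ in \cite{CL}. With $\psi_{(\alpha)}=\pa^\alpha\psi-\ul{W\pa^\alpha\sigma}$, the energy is given by
$$
2\cE^N(\Theta)=\abs{\zeta}_{H^N}^2+\abs{\proj\psi}_{H^3}^2+\sum_{0<\abs\alpha\leq N}\abs{\proj\psi_{(\alpha)}}_2^2+\Abs{\omega}_{H^{N-1}}^2+\abs{\omega_{3,b}}_{H_0^{-1/2}}^2 .
$$
The space $E^N_T$ consists of the $\Theta\in C([0,T];H^2\times\dot H^2\times H^2(\cS)^3)$ with bounded energy. Solutions are always required to satisfy $\inf h>0$ and $\dives\omega=0$. The Rayleigh--Taylor coefficient is the dimensionless form of $g+(\dt+\ul V\cdot\nabla)\ul w$, namely
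\begin{equation}\label{defa}
\mfa=1+\eps\delta(\dt+\eps\ul V\cdot\nabla)\ul W .
\end{equation}
It is a function of $\Theta$ alone: $\dt U$ is obtained by differentiating \eqref{defU} and taking $\dt\Theta$ from \eqref{ZCS}.

\begin{thm}[Castro--Lannes]\label{main}
Let $N\geq5$, $0<\eps\leq\eps_0$ and $0<\mu\leq\mu_0$. Let $\Theta^0\in H^2\times\dot H^2\times H^2(\cS)^3$ have finite energy, and assume that at $t=0$
$$
\dives\omega=0,\qquad h\geq h_{\min}>0,\qquad \mfa\geq a_0>0 .
$$
Then there are $T>0$, independent of $\eps$ and $\mu$, and a unique solution $\Theta\in E^N_{T/\eps}$ of \eqref{ZCS} with initial value $\Theta^0$. Moreover
$$
\frac1T+\sup_{0\leq t\leq T/\eps}\cE^N(\Theta(t))\leq C\Big(\cE^N(\Theta^0),\frac1{h_{\min}},\frac1{a_0},\eps_0,\mu_0\Big).
$$
\end{thm}

\begin{remark}
This is \cite[Theorem 5.1]{CL}. The dimensional result \cite[Theorem 4.7]{CL} is the case $\eps=\mu=1$, once $H_0$ and $\sqrt{H_0/g}$ are taken as units of length and time.
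\end{remark}

\subsection{A first reduction}

If $\Theta$ solves \eqref{ZCS}, then $\eps\Theta$ solves the same system with $\eps=1$. This substitution leaves $h$ and $\mfa$ unchanged and multiplies the energy by $\eps^2$. We therefore \emph{take $\eps=1$ from now on}. It is enough to show that there is a unique solution such that
\begin{equation}\label{goal}
\cE^N(\Theta(t))\leq C\cE^N(\Theta^0)\qquad\mbox{for}\quad 0\leq t\leq C^{-1}\cE^N(\Theta^0)^{-1/2},
\end{equation}
with $C=C(\cE^N(\Theta^0),1/h_{\min},1/a_0)$.

\subsection{A div-curl problem}

Both the velocity and the pressure gradient solve a problem of the form
\begin{equation}\label{DC}
\curls v=\omega,\qquad \dives v=g,\qquad v_\parallel=f,\qquad v_{3,b}=0 .
\end{equation}
We set $f_{(0)}=f$, and $f_{(\beta)}=\pa^\beta f-\ul{v_3\pa^\beta\nabla\sigma}$ for $\beta\neq0$. The next theorem is proved in \S\ref{sectproofDC}.

\begin{thm}\label{thmDC}
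Let $\zeta\in H^N$ with $\inf h>0$, and let $C=C(\abs\zeta_{H^N},1/\inf h)$.\\
{\bf i.} Let $f,g\in L^2$ and $\omega\in H^1$, with $\dives\omega=0$ and $\nabla^\perp\cdot f=\ul{\omega\cdot\bN}$. Then \eqref{DC} has a unique solution $v\in L^2(\cS)^3$.\\
{\bf ii.} Let $1\leq s\leq N$. An $L^2$ solution of \eqref{DC} belongs to $H^s$ whenever the right-hand side below is finite, and
$$
\Abs{v}_{H^s_\delta}\leq C\Big(\Abs{\omega}_{H^{s-1}}+\Abs{g}_{H^{s-1}}+\abs{f}_2+\sum_{\abs\beta\leq s-1}\abs{\proj f_{(\beta)}}_2\Big).
$$
{\bf iii.} The terms involving $f$ can be replaced by $\abs{f}_{H^s}$ if $s\leq N-1$, and by $\abs{f}_{H^N}+\abs\zeta_{H^{N+1}}\Abs{v}_{H^{N-1}_\delta}$ if $s=N$.
\end{thm}

\subsection{The regularized equations}

\begin{defi}
A \emph{state} is a pair $\theta=(\zeta,U)\in H^N(\R^d)\times H^N(\cS)^3$ with $\inf h>0$ and $W_b=0$. It is \emph{incompressible} if $\dives U=0$. Norms of $\theta$ are sums of the norms of its components, and the \emph{size} of $\theta$ is
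$$
\rho=\abs\zeta_{H^N}+\Abs{U}_{H^N_\delta}.
$$
\end{defi}

Let $0\leq\nu\leq1$. To a state we attach
$$
\kappa=\delta^{-1}\ul{U\cdot\bN},\qquad \mfb=h^{-1}\big(\delta^{-1}U\cdot\bN-(1+z)\kappa\big).
$$
Note that $\mfb$ vanishes at $z=0$ and at $z=-1$. We also define the operators
$$
\cD=\dt-\nu\Delta+V\cdot\nabla+\mfb\dz,\qquad
K_kf=\ds_kU\cdot\ns f-2\nu\sum_j(\ds_k\pa_j\sigma)\,\pa_j\ds_3f .
$$
The \emph{pressure gradient} $\pi=\pi_\nu[\theta]$ is the solution of
\begin{equation}\label{defpi}
\curls\pi=0,\qquad\dives\pi=-K_kU_k,\qquad\pi_\parallel=\nabla\zeta,\qquad\pi_{3,b}=0 .
\end{equation}
The regularized equations are
\begin{equation}\label{reg}
(\dt-\nu\Delta)\zeta=\kappa,\qquad \cD U+\pi=0 .
\end{equation}
For $\nu=0$ and incompressible states, they are the straightened Euler equations. Until Section \ref{sect5}, the Rayleigh--Taylor coefficient is taken to be
$$
\mfa=1-\delta\ul{\pi_3};
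$$
we check there that this agrees with \eqref{defa} when $\nu=0$. The reason for regularizing both equations in the same way is the following identity.

\begin{lemma}\label{lemcomm}
If $(\dt-\nu\Delta)\zeta=\kappa$, then $\ds_k\cD=\cD\ds_k+K_k$. In particular, solutions of \eqref{reg} satisfy, with $\omega=\curls U$,
\begin{equation}\label{diffeq}
\cD\ds_kU+\ns\pi_k=-K_kU,\qquad \cD\dives U=0,\qquad\cD\omega=-\be_k\times K_kU .
\end{equation}
\end{lemma}
\begin{proof}
We have $\cD X_j=V_j$, and $\cD\sigma=W$ by the definition of $\mfb$. Viewing $f$ as a function of $(t,X,\sigma)$, we get from the chain rule
\begin{equation}\label{chain}
\cD f=\ds_tf+U\cdot\ns f-\nu\sum_j(\bt_j)_k(\bt_j)_l\,\ds_k\ds_lf .
\end{equation}
Now apply $\ds_k$, and use $\ds_k\bt_j=(\ds_k\pa_j\sigma)\be_3$ and $\bt_j\cdot\ns=\pa_j$. This gives the commutation formula. Then \eqref{diffeq} follows from \eqref{defpi}, since $\curls\pi=0$ means that $\ds_k\pi=\ns\pi_k$.
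\end{proof}

\section{The div-curl problem}\label{sect3}

\subsection{Product and trace estimates}

On $\cS$ and on $\R^d$ one has $H^a\cdot H^b\subset L^2$ for $a,b\in\N$ with $a+b\geq2$. By Leibniz' rule, $H^r$ acts on $H^s$ by multiplication if $r\geq2$ and $0\leq s\leq r$; on $\R^d$ it also acts on $H^{-1}$, by duality. In the same way, for any multi-index $\gamma$ in $(X,z)$,
\begin{equation}\label{comm}
\Abs{[\pa^\gamma,c]f}_2\lesssim\Abs{\nabla_{X,z}c}_{H^{r-1}}\Abs{f}_{H^{\abs\gamma-1}}\qquad(1\leq\abs\gamma\leq r,\ r\geq3),
\end{equation}
and likewise on $\R^d$. We also have
\begin{equation}\label{sym}
\Abs{\nd[\pa^\beta,\nabla\sigma,f]}_2\lesssim\abs\zeta_{H^N}\Abs{f}_{H_\delta^{\max(\abs\beta,1)}}\qquad(\abs\beta\leq N-1).
\end{equation}
Indeed $\nd\sigma=(\nabla\sigma,h)$, and in each term of the Leibniz expansion the Sobolev exponents of the two factors add up to at least $N-2$.

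We call \emph{coefficient} a smooth function of $(\delta,z,\zeta,\nabla\zeta)$ on $\{h>0\}$ that is constant when $\zeta\equiv0$. Up to this constant, a coefficient and its $z$-derivatives are bounded in $H^{N-1}(\R^d)$ by $C\abs\zeta_{H^N}$. The operator $\ns$ is a matrix of coefficients applied to $\nd$. Moreover
$$
h\ns=\big(h\nabla-(1+z)\nabla\zeta\,\dz,\ \delta^{-1}\dz\big),
$$
and here the singular term commutes with $\pa^\beta$. Thus, by \eqref{comm},
\begin{equation}\label{commh}
\Abs{[\pa^\beta,h\ns]f}_2\lesssim\abs\zeta_{H^N}\Abs{f}_{H^{\abs\beta}}\qquad(\abs\beta\leq N-1).
\end{equation}

Finally, $\proj$ measures traces uniformly in $\delta$:
\begin{equation}\label{trace}
\abs{\proj\ul F}_2\lesssim\Abs{\nd F}_2,\qquad \Abs{\nd e^{z\delta\abs D}f}_2\lesssim\abs{\proj f}_2 .
\end{equation}
For the first bound, multiply $\abs{\hat F(\xi,0)}^2\leq\int_{-1}^0(\abs{\hat F}^2+2\abs{\hat F}\abs{\dz\hat F})\,dz$ by $\abs\xi^2/(1+\delta\abs\xi)$, which is at most $\min(\abs\xi^2,\abs\xi/\delta)$. The second follows from $\int_{-1}^0e^{2z\lambda}dz\lesssim(1+\lambda)^{-1}$.

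\subsection{Proof of Theorem \ref{thmDC}}\label{sectproofDC}

{\bf Step 1.} Vertical derivatives. Since $\ns=(\nabla,0)+\bN\ds_3$, a solution of \eqref{DC} satisfies
$$
\bN\cdot\ds_3v=g-\nabla\cdot v_h,\qquad\bN\times\ds_3v=\omega-(\nabla,0)\times v .
$$
Hence $\delta^{-1}\dz v$ is a combination of $g$, $\omega$ and $\nabla v$, multiplied by coefficients. If $v,g,\omega\in L^2$, it follows that $\dz v\in L^2_zH^{-1}_X$, so the traces of $v$ are defined in $H^{-1}(\R^d)$. An induction on the number of vertical derivatives also gives
\begin{equation}\label{vert}
\Abs{v}_{H^s_\delta}\leq C\big(\Abs{\Lambda^sv}_2+\Abs\omega_{H^{s-1}}+\Abs g_{H^{s-1}}\big)\qquad(1\leq s\leq N).
\end{equation}

\noindent{\bf Step 2.} The $L^2$ theory. Define a matrix $M$ and a vector field $m$ by
$$
Mv=(hv_h,\,v\cdot\bN),\qquad m=(v_h+v_3\nabla\sigma,\,hv_3).
$$
Then $v=h^{-1}M^Tm$, and $Mv=Qm$ where $Q=h^{-1}MM^T$ is uniformly positive. Direct computation gives
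\begin{equation}\label{flat}
h\ns=M^T\nd,\qquad h\dives v=\nd\cdot(Mv),\qquad M\curls v=\nd\times m .
\end{equation}
So \eqref{DC} is equivalent to $\nd\times m=M\omega$, $\ul{m_h}=f$ and
\begin{equation}\label{weak}
(Qm,\nd\chi)=-(hg,\chi)\qquad\mbox{for all }\chi\in H^1(\cS)\mbox{ with }\ul\chi=0 .
\end{equation}
The horizontal part of the curl equation reads $\delta^{-1}\dz m_h=\nabla m_3-(M\omega)_h^\perp$. Integrating it from the surface, we find
\begin{equation}\label{decomp}
m=m^\sharp+\nd\phi,\qquad m^\sharp=\Big(f+\delta\int_z^0(M\omega)_h^\perp,\,0\Big),\qquad\phi=-\delta\int_z^0m_3 .
\end{equation}
In particular $\phi\in H^1$, $\ul\phi=0$ and $\Abs\phi_2\lesssim\Abs m_2$. Taking $\chi=\phi$ in \eqref{weak} gives $(Qm,m)=(Qm,m^\sharp)-(hg,\phi)$, whence
\begin{equation}\label{L2}
\Abs v_2\leq C\big(\Abs\omega_2+\Abs g_2+\abs f_2\big).
\end{equation}
This proves uniqueness. Under the assumptions of {\bf i} we have $\nd\cdot(M\omega)=0$, so that
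$$
\nabla^\perp\cdot m^\sharp_h=\ul{(M\omega)_3}-\int_z^0\dz(M\omega)_3=(M\omega)_3 .
$$
Thus $\nd\times m^\sharp=M\omega$. The Lax--Milgram theorem provides $\phi\in H^1$, with $\ul\phi=0$, such that $m=m^\sharp+\nd\phi$ satisfies \eqref{weak}. This proves {\bf i}.

\noindent{\bf Step 3.} One horizontal derivative. We claim that an $L^2$ solution satisfies
\begin{equation}\label{H1}
\Abs{\nabla v}_2\leq CR,\qquad\mbox{where}\quad R=\Abs v_2+\Abs\omega_2+\Abs g_2+\abs{\proj f}_2 .
\end{equation}
Let $J$ be an even mollifier in $X$, and let $\chi=Jm_j-e^{z\delta\abs D}Jf_j$. By Step 1, $\chi\in H^1$, and $\ul\chi=0$. The identity $\pa_jm=\nd m_j+(M\omega)\times\be_j$ and \eqref{trace} give
$$
\Abs{\pa_jJm-\nd\chi}_2\leq CR .
$$
By Friedrichs' lemma, we then have $\Abs{\pa_jJ(Qm)-Q\nd\chi}_2\leq CR$. On the other hand, \eqref{weak} with the test function $\pa_jJ\chi$ reads
$$
(\pa_jJ(Qm),\nd\chi)=(J(hg),\pa_j\chi).
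$$
Therefore $(Q\nd\chi,\nd\chi)\leq CR\Abs{\nd\chi}_2$, and so $\Abs{\pa_jJm}_2\leq CR$. Letting $J\to1$ yields \eqref{H1}.

\noindent{\bf Step 4.} Higher derivatives. For $s=1$, {\bf ii} follows from \eqref{vert}, \eqref{L2} and \eqref{H1}. Let $s\geq2$, assume that $v\in H^{s-1}$, and let $\abs\beta=s-1$. By \eqref{commh}, the divergence and the curl of $\pa^\beta v$ are bounded in $L^2$ by $C(\Abs g_{H^{s-1}}+\Abs\omega_{H^{s-1}}+\Abs v_{H^{s-1}})$. We also have $(\pa^\beta v)_{3,b}=0$ and
\begin{equation}\label{fbeta}
f_{(\beta)}=(\pa^\beta v)_\parallel+\ul{[\pa^\beta,\nabla\sigma,v_3]} .
\end{equation}
Apply \eqref{H1} to $\pa^\beta v$, and bound the last term of \eqref{fbeta} by \eqref{trace} and \eqref{sym}. With \eqref{vert}, we obtain
$$
\Abs v_{H^s_\delta}\leq C\Big(\Abs v_{H^{s-1}_\delta}+\Abs\omega_{H^{s-1}}+\Abs g_{H^{s-1}}+\sum_{\abs\beta=s-1}\abs{\proj f_{(\beta)}}_2\Big),
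$$
and {\bf ii} follows by induction. For {\bf iii}, we use in the same induction that
$$
\abs{\proj f_{(\beta)}}_2\lesssim\abs f_{H^s}+\Abs{\nd(v_3\pa^\beta\nabla\sigma)}_2 .
$$
The last term is $\lesssim\abs\zeta_{H^N}\Abs v_{H^{s-1}_\delta}$ if $s\leq N-1$, and $\lesssim\abs\zeta_{H^{N+1}}\Abs v_{H^{N-1}_\delta}$ if $s=N$.\qed

\medbreak

When two surfaces are involved, we mark with a prime the objects attached to the second one, and we write $\dot f=f-f'$.

\begin{cor}\label{cordiff}
Let $v$ and $v'\in H^3$ solve \eqref{DC} for the surfaces $\zeta$ and $\zeta'$. With a constant as in Theorem \ref{thmDC} for both surfaces,
$$
\Abs{\dot v}_{H^2_\delta}\leq C\big(\Abs{\dot\omega}_{H^1}+\Abs{\dot g}_{H^1}+\abs{\dot f}_{H^2}+\abs{\dot\zeta}_{H^3}\Abs{v'}_{H^3_\delta}\big).
$$
\end{cor}
\begin{proof}
For the surface $\zeta$, the field $\dot v$ solves \eqref{DC} with the data
$$
\dot\omega-(\ns-\nabla^{\sigma'})\times v',\qquad \dot g-(\ns-\nabla^{\sigma'})\cdot v',\qquad\dot f-\ul{v_3'\nabla\dot\sigma}.
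$$
Apply {\bf iii} with $s=2$.
\end{proof}

\subsection{Estimates on the pressure}

From now on $C=C(\rho,1/\inf h)$, unless otherwise stated, and $C_\delta$ may also depend on $\delta$. When two states are involved, the constants depend on both.

\begin{proposition}\label{proppi}
Let $\theta$ be a state. Then $K_kU=F_0+\nu F_1$, with
\begin{equation}\label{estK}
\Abs{F_0}_{H^{N-1}}+\Abs{\Lambda^{-1}F_1}_{H^{N-1}}\leq C\rho^2 .
\end{equation}
Moreover $\Abs{\pi_\nu[\theta]-\pi_0[\theta]}_{H^2}\leq C\nu$, and
\begin{align}
\label{estpi}
\Abs\pi_{H^{N-1}_\delta}+\Abs\mfb_{H^{N-1}}+\abs\kappa_{H^{N-1}}&\leq C\rho,\\
\label{tame}
\Abs\pi_{H^N}+\Abs\mfb_{H^N}+\abs\kappa_{H^N}&\leq C_\delta\big(1+\Abs{\nabla\theta}_{H^N}\big),\\
\label{lip}
\delta\Abs{\dot\pi}_{H^2}+\delta\Abs{\dot\mfb}_{H^2}+\delta\abs{\dot\kappa}_{H^2}&\leq C\big(\Abs{\dot\theta}_{H^2}+\Abs{\nabla\dot\theta}_{H^2}\big).
\end{align}
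\end{proposition}
\begin{proof}
We have $\Abs{\ns U}_{H^{N-1}}\leq C\rho$, which bounds $F_0=\ds_kU\cdot\ns U$ and also $\Lambda^{-1}\pa_j\ds_3U$. The function $\ds_k\pa_j\sigma$ and its $z$-derivatives are bounded by $C\rho$ in $H^{N-2}(\R^d)$, and this space acts on $H^s(\R^d)$ for $-1\leq s\leq N-2$. This gives \eqref{estK}.

In particular $F_0$ and $F_1$ are bounded in $H^{N-2}$ by $C\rho^2$. Theorem \ref{thmDC} then defines $\pi$, and {\bf iii} with $s=N-1$ bounds both $\pi$ and $\pi_\nu-\pi_0$. The rest of \eqref{estpi} follows from
$$
\delta^{-1}U\cdot\bN=\int_{-1}^z\delta^{-1}\dz W-(1+z)\nabla\zeta\cdot V .
$$

For \eqref{tame}, the inequality $\Abs{fg}_{H^s}\lesssim\Abs f_{H^s}\Abs g_\infty+\Abs f_\infty\Abs g_{H^s}$ gives
$$
\Abs{K_kU}_{H^{N-1}}\leq C_\delta(1+\Abs{\nabla\theta}_{H^N}),
$$
and we apply {\bf iii} with $s=N$. For $\mfb$ and $\kappa$ we use the same inequality, together with $\abs{\ul U}_{H^s}\lesssim\Abs U_{H^s}+\Abs{\nabla U}_{H^s}$.

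For \eqref{lip}, we expand the differences of products. In each term, all the factors but the difference are bounded in $H^2$, up to additive constants. We get
$$
\Abs{K_kU-K_k'U'}_{H^1}\leq C\big(\abs{\dot\zeta}_{H^3}+\Abs{\dot U}_{H^2_\delta}+\Abs{\nabla\dot U}_{H^2_\delta}\big).
$$
Corollary \ref{cordiff} and $\delta\Abs\cdot_{H^2_\delta}\lesssim\Abs\cdot_{H^2}$ give the bound on $\dot\pi$. The bounds on $\dot\mfb$ and $\dot\kappa$ follow from their definitions and the trace inequality just used.
\end{proof}

\section{Well-posedness of the straightened Euler equations}\label{sect4}

\subsection{A transport-diffusion equation}

The vertical transport needs no regularization, because it is tangent to the boundary.

\begin{lemma}\label{lemTD}
Let $0<\nu\leq1$, $0\leq s\leq N$ and $r=\max(s,3)$. Let $(V,\mfb)$ be any field in $L^\infty_TH^3\cap L^1_TH^r$ with $\ul\mfb=\mfb_b=0$, and let $F_0\in L^1_TH^s$ and $\Lambda^{-1}F_1\in L^2_TH^s$.\\
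{\bf i.} If $f\in L^\infty_TH^s$, $\nabla f\in L^2_TH^s$ and $\cD f=F_0+\nu F_1$, then $f\in C([0,T];H^s)$ and, all norms being those of $H^s(\cS)$ unless indicated,
$$
\frac d{dt}\Abs f^2+\nu\Abs{\nabla f}^2\lesssim\Abs{(V,\mfb)}_{H^r}\Abs f^2+\big(\Abs{F_0}+\nu\Abs{\Lambda^{-1}F_1}\big)\Abs f+\nu\Abs{\Lambda^{-1}F_1}^2 .
$$
{\bf ii.} For $F_1=0$ and any initial value in $H^s$, there is exactly one such solution.
\end{lemma}
\begin{proof}
Let first $s=0$. Extend $f$, $\mfb$ and the sources by zero outside $\cS$, and extend $V$ as a Lipschitz function. Since $\mfb$ vanishes on the boundary, it remains Lipschitz and the equation holds in $\R^{d+1}$. We mollify it, multiply by the mollified $f$, and pass to the limit with Friedrichs' lemma. This gives the continuity in time and the estimate. For $s>0$, we apply this to $\pa^\gamma f$, $\abs\gamma\leq s$, and we bound $[\pa^\gamma,V\cdot\nabla+\mfb\dz]f$ by \eqref{comm}.

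Uniqueness in {\bf ii} follows from {\bf i}. For existence, extend all the data to $\R^{d+1}$ with their Sobolev regularity, and truncate the equation to a ball in Fourier space. The resulting linear differential equations obey the same estimate. A weak limit of their solutions, restricted to $\cS$, solves the problem.
\end{proof}

\subsection{Local existence for the regularized equations}

\begin{proposition}\label{propreg}
Let $0<\nu\leq1$ and let $\theta^0$ be an incompressible state. Then \eqref{reg} has a solution with initial value $\theta^0$, made of incompressible states, such that
$$
\theta\in C([0,T];H^N),\qquad\nabla\theta\in L^2_TH^N .
$$
The time $T>0$ depends only on $\nu$, $\delta$, and upper bounds for $\Abs{\theta^0}_{H^N}$ and $1/\inf h^0$.
\end{proposition}
\begin{proof}
Let $T\leq1$ and $\Abs\theta_{X^s}=\Abs\theta_{L^\infty_TH^s}+\Abs{\nabla\theta}_{L^2_TH^s}$. Let $\mathcal B$ be the set of families of states, continuous in time in $H^2$, with
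$$
\theta(0)=\theta^0,\qquad\Abs\theta_{X^N}\leq R,\qquad h\geq\tfrac12\inf h^0 .
$$
For $R$ large it contains $e^{\nu t\Delta}\theta^0$. By weak compactness, it is complete for the norm of $X^2$. Given $\tilde\theta\in\mathcal B$, we define $\theta$ by $\theta(0)=\theta^0$ and
$$
(\dt-\nu\Delta)\zeta=\tilde\kappa,\qquad(\dt-\nu\Delta+\tilde V\cdot\nabla+\tilde\mfb\dz)U=-\tilde\pi ,
$$
where the tilded quantities are those of $\tilde\theta$. By \eqref{tame}, $\tilde V$, $\tilde\mfb$, $\tilde\kappa$ and $\tilde\pi$ are bounded in $L^1_TH^N$ by $C_R\sqrt T$. Lemma \ref{lemTD} thus defines $\theta$ and gives
$$
\Abs\theta_{X^N}\leq c_\nu e^{C_R\sqrt T}\big(\Abs{\theta^0}_{H^N}+C_R\sqrt T\big),
$$
where $c_\nu$ depends only on $\nu$. We also have $\abs{\dt\zeta}_\infty\leq C_R$. The trace $W_b$ solves $(\dt-\nu\Delta+\tilde V_b\cdot\nabla)W_b=0$, so it remains zero. Hence $\theta\in\mathcal B$, if we choose first $R$ large and then $T$ small.

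The difference of two images solves equations of the same form, with zero initial value. The sources are $\tilde\kappa-\tilde\kappa'$ and
$$
-(\tilde\pi-\tilde\pi')-(\tilde V-\tilde V')\cdot\nabla U'-(\tilde\mfb-\tilde\mfb')\dz U' .
$$
By \eqref{lip}, their norms in $L^1_TH^2$ are at most $C_R\sqrt T\Abs{\tilde\theta-\tilde\theta'}_{X^2}$. By Lemma \ref{lemTD} with $s=2$, the map $\tilde\theta\mapsto\theta$ is a contraction for small $T$. Its fixed point solves \eqref{reg}. Finally $\cD\dives U=0$ by \eqref{diffeq}, so $\dives U=0$ by Lemma \ref{lemTD}.
\end{proof}

\subsection{Quasilinearization of the equations}

All the remaining estimates are made on the linear system
\begin{equation}\label{lin}
\left\lbrace
\begin{array}{l}
\cD v+\ns q=F,\qquad\dives v=g,\qquad v_{3,b}=0,\\[1mm]
\ul q=a\xi,\qquad(\dt-\nu\Delta+\tilde V\cdot\nabla)\xi-\delta^{-1}\ul{v\cdot\bN}=r,
\end{array}\right.
\end{equation}
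where $a$ and $\tilde V$ are given functions of $(t,X)$. Its energy is
$$
e_a(v,\xi)=\frac12\int_\cS h\abs v^2+\frac12\int_{\R^d}a\xi^2 .
$$
By \eqref{flat} and the boundary conditions,
$$
(h\ns q,v)=-(hq,g)+\big(a\xi,(\dt-\nu\Delta+\tilde V\cdot\nabla)\xi-r\big).
$$
We multiply the first equation by $hv$ and integrate by parts, recalling that $\mfb$ vanishes on the boundary. This gives
\begin{equation}\label{energy}
\begin{split}
\frac d{dt}e_a+\nu\int_\cS h\abs{\nabla v}^2+\nu\int_{\R^d}a\abs{\nabla\xi}^2={}&(hv,F)+(hq,g)+(a\xi,r)\\
&+\frac12\int_\cS\big(\dt h+\nu\Delta h+\nabla\cdot(hV)+h\dz\mfb\big)\abs v^2\\
&+\frac12\int_{\R^d}\big(\dt a+\nu\Delta a+\nabla\cdot(a\tilde V)\big)\xi^2 .
\end{split}
\end{equation}
This computation is valid when $v,q,\xi\in L^2_TH^1$, $\dt v\in L^2_TL^2_zH_X^{-1}$, $\dt\xi\in L^2_TH^{-1}$, and the derivatives of $h,a,V,\tilde V,\mfb$ that appear are bounded.

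A first solution of \eqref{lin} is given by an incompressible solution of \eqref{reg} itself. Indeed, by \eqref{decomp},
\begin{equation}\label{defp}
\pi=\ns p,\qquad\mbox{with}\quad p=\zeta-\delta h\int_z^0\pi_3 ,
\end{equation}
so that $(U,p,\zeta)$ solves \eqref{lin} with $a=1$, $\tilde V=0$ and no sources. For the derivatives we define, when $\abs\beta\leq N-1$,
\begin{equation}\label{good}
\begin{split}
U_{j\beta}&=(\bt_j)_k\,\pa^\beta\ds_kU=\pa^\beta\pa_jU-[\pa^\beta,\pa_j\sigma]\ds_3U,\\
q_{j\beta}&=\bt_j\cdot\pa^\beta\pi+[\pa^\beta,\pa_j\sigma,\pi_3]=\pa^\beta(\bt_j\cdot\pi)-\pi_3\,\pa^\beta\pa_j\sigma .
\end{split}
\end{equation}

\begin{proposition}\label{propQL}
Let $\theta$ be a solution as in Proposition \ref{propreg}. Then $(v,q,\xi)=(U_{j\beta},q_{j\beta},\pa^\beta\pa_j\zeta)$ solves \eqref{lin} with $a=\mfa$, $\tilde V=\ul V$ and $F=F_0+\nu F_1$, where
$$
\Abs{F_0}_2+\Abs{\Lambda^{-1}F_1}_2+\Abs g_2+\abs r_2\leq C\rho^2,\qquad\Abs v_2+\Abs q_2+\abs\xi_2\leq C\rho .
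$$
\end{proposition}
\begin{proof}
Let $G_k=\ds_kU$, so that $\Abs{G_k}_{H^{N-1}}\leq C\rho$. The bounds on $v$, $q$ and $\xi$ follow from \eqref{good} and \eqref{estpi}.\\
- {\it The momentum equation.} Applying $\pa^\beta$ to \eqref{diffeq} gives
$$
\cD\pa^\beta G_k+\ns\pa^\beta\pi_k=-\pa^\beta K_kU-[\pa^\beta,V\cdot\nabla+\mfb\dz]G_k-[\pa^\beta,\ns]\pi_k=:R_k .
$$
By \eqref{estK}, \eqref{estpi} and \eqref{comm}, $R_k$ has the form required of $F$. Multiplying by $(\bt_j)_k$, we find
$$
F=(\bt_j)_kR_k+(\cD\pa_j\sigma)\pa^\beta G_3-2\nu\nabla\pa_j\sigma\cdot\nabla\pa^\beta G_3+\pa^\beta\pi_3\ns\pa_j\sigma+\ns[\pa^\beta,\pa_j\sigma,\pi_3].
$$
Now $\nabla\pa_j\sigma$ is bounded by $C\rho$ in $W^{1,\infty}$, so the third term can be put in $\nu F_1$. The functions $\cD\pa_j\sigma$ and $\ns\pa_j\sigma$ are bounded by $C\rho$ in $L^\infty$, and the last term is bounded by \eqref{sym} and \eqref{estpi}. These terms can be put in $F_0$.\\
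- {\it The divergence.} Since $\dives G_k=0$,
$$
g=\pa^\beta G_3\cdot\ns\pa_j\sigma-h^{-1}(\bt_j)_k[\pa^\beta,h\ns]\cdot G_k ,
$$
which is bounded by \eqref{commh}.\\
- {\it The boundary conditions.} At the bottom $\nabla\sigma=0$, so $v_{3,b}=\pa^\beta\pa_jW_b=0$. At the surface $\bt_j\cdot\pi=\pa_j\zeta$ and $\nabla\sigma=\delta\nabla\zeta$, so $\ul q=\mfa\xi$. Finally, we apply $\pa^\beta\pa_j$ to $(\dt-\nu\Delta)\zeta=\delta^{-1}\ul W-\ul V\cdot\nabla\zeta$ and use \eqref{good}. We obtain
$$
r=\ul\bN\cdot[\pa^\beta,\pa_j\zeta]\ul{G_3}-[\pa^\beta\pa_j,\ul V,\nabla\zeta].
$$
Here $\ul{G_3}$ is bounded in $H^{N-2}$, and $\ul V$ and $\nabla\zeta$ in $H^{N-1}$, all by $C\rho$. Leibniz' rule gives $\abs r_2\leq C\rho^2$.
\end{proof}

\subsection{A priori estimates on the full equations}

With $\omega=\curls U$, we define
$$
\cF=e_1(U,\zeta)+\sum_{j,\ \abs\beta\leq N-1}e_\mfa(U_{j\beta},\pa^\beta\pa_j\zeta)+\Abs\omega_{H^{N-1}}^2 .
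$$

\begin{proposition}\label{propAP}
Let $\theta$ be a solution as in Proposition \ref{propreg}, with $\inf\mfa>0$. Then, uniformly in $\delta$ and $\nu$,
\begin{gather}
\label{coer}
\cF\leq C\rho^2,\qquad\rho^2\leq C\Big(\cF,\frac1{\inf h},\frac1{\inf\mfa}\Big)\cF,\\
\label{evol}
\Abs{\dt\theta}_{H^{N-2}}+\abs{\dt\mfa}_\infty\leq C\rho,\qquad\frac{d\cF}{dt}\leq C\rho^3 .
\end{gather}
\end{proposition}
\begin{proof}
{\bf Step 1.} Coercivity. The first bound in \eqref{coer} is clear. For the second, $\abs\zeta_{H^N}^2$ and $\Abs U_2^2$ are controlled directly by $\cF$. By \eqref{vert}, \eqref{good} and \eqref{comm},
$$
\Abs U_{H^s_\delta}\leq C\Big(\abs\zeta_{H^N},\frac1{\inf h}\Big)\big(\cF^{1/2}+\Abs U_{H^{s-1}_\delta}\big)\qquad(1\leq s\leq N),
$$
and we conclude by induction on $s$.

\noindent{\bf Step 2.} The Rayleigh--Taylor coefficient. The bound on $\dt\theta$ follows from \eqref{reg} and \eqref{estpi}. Since $H^2(\cS)\subset L^\infty$, \eqref{lip} gives
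\begin{equation}\label{lipa}
\abs{\mfa(t)-\mfa(t')}_\infty\leq C\Abs{\theta(t)-\theta(t')}_{H^3}.
\end{equation}
As $N-2\geq3$, this shows that $\abs{\dt\mfa}_\infty\leq C\rho$. We also have $\abs{\mfa-1}_{W^{2,\infty}}\lesssim\Abs\pi_{H^4}\leq C\rho$.

\noindent{\bf Step 3.} The energy. By \eqref{diffeq}, \eqref{estK}, \eqref{estpi} and Lemma \ref{lemTD} with $s=N-1$,
$$
\frac d{dt}\Abs\omega_{H^{N-1}}^2\leq C\rho^3 .
$$
For the other terms of $\cF$ we use \eqref{energy}. The required regularity follows from $\nabla\theta\in L^2_TH^N$, from \eqref{tame}, and from the equations. By Step 2, the last two lines of \eqref{energy} are at most $C\rho^3$. By Proposition \ref{propQL}, so are the source terms, with the exception of
$$
\nu(hv,F_1)\leq C\nu\rho^2\big(\Abs v_2+\Abs{\nabla v}_2\big)\leq\nu\int_\cS h\abs{\nabla v}^2+C\rho^3 .
$$
The integral is absorbed by the left-hand side of \eqref{energy}.
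\end{proof}

\subsection{Existence and uniqueness}

\begin{thm}\label{thmEuler}
Let $\nu=0$. Let $\theta^0$ be an incompressible state of size $\rho_0$, with $h\geq h_{\min}$ and $\mfa\geq a_0>0$. There are a constant $C_0=C(\rho_0,1/h_{\min},1/a_0)$ and an incompressible solution $\theta$ of \eqref{reg} with initial value $\theta^0$, such that
$$
\rho(t)\leq C_0\rho_0\quad\mbox{and}\quad h\geq h_{\min}/2\qquad\mbox{for}\quad0\leq t\leq T_*:=(C_0\rho_0)^{-1}.
$$
It is Lipschitz in time with values in $H^{N-1}$. It is unique among the incompressible solutions that are bounded in $H^N$ and satisfy $\inf h>0$.
\end{thm}
\begin{proof}
For existence we may assume that $\rho_0>0$.

\noindent{\bf Step 1.} Uniform bounds. For small $\nu>0$, let $\theta^\nu$ be the solution given by Proposition \ref{propreg}. By Proposition \ref{proppi}, its Rayleigh--Taylor coefficient is initially at least $3a_0/4$. As long as
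\begin{equation}\label{boot}
\cF\leq2\cF(0),\qquad h\geq h_{\min}/2,\qquad\mfa\geq a_0/2,
\end{equation}
Proposition \ref{propAP} gives, with a constant $C_1=C(\rho_0,1/h_{\min},1/a_0)$,
$$
\rho\leq C_1\rho_0,\qquad\frac{d\cF}{dt}\leq C_1\rho_0\cF,\qquad\abs{\dt h}_\infty+\abs{\dt\mfa}_\infty\leq C_1\rho_0 .
$$
The inequalities \eqref{boot} therefore remain strict up to a time $T_*$ of the stated form. While they hold, Proposition \ref{propreg} extends the solution by a fixed time step. So $\theta^\nu$ is defined on $[0,T_*]$ and satisfies \eqref{boot} there.

\noindent{\bf Step 2.} The limit $\nu\to0$. The families $\theta^\nu$, $\dt\theta^\nu$ and $\pi^\nu$ are bounded in $H^N$, $H^{N-2}$ and $H^{N-1}$ respectively, uniformly on $[0,T_*]$. Along a subsequence, $\theta^\nu\to\theta$ in $C([0,T_*];H^{N-1}_{\rm loc}(\overline\cS))$ by Ascoli's theorem, and $\pi^\nu$ converges weakly-$*$. The equations \eqref{defpi} and \eqref{reg} are local in $X$ and linear in $\pi$, so they pass to the limit. The same holds for $\dives U=0$ and for the bounds on $\rho$, $h$ and $\mfa$. By \eqref{estpi}, $\dt\theta$ is bounded in $H^{N-1}$, and $\mfa$ is Lipschitz by \eqref{lipa}.

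\noindent{\bf Step 3.} Uniqueness. Call $\theta'$ the solution just constructed, and let $\theta$ be another one with the same initial value. In this step, constants may depend on $\delta$ and on both solutions. The chain rule gives $\ds_i=\pa_i^{\sigma'}-(\ds_i\dot\sigma)\pa_3^{\sigma'}$ for $i=t,1,2,3$, and hence
$$
\ds_i\big(\dot f-\dot\sigma\,\pa_3^{\sigma'}f'\big)=\ds_if-\pa_i^{\sigma'}f'-\dot\sigma\,\ds_i\pa_3^{\sigma'}f' .
$$
Let $G'=\pa_3^{\sigma'}U'$. We apply this identity to $U$ and to the pressure \eqref{defp}, and we use \eqref{chain}. It follows that
$$
v=\dot U-\dot\sigma G',\qquad q=\dot p-\dot\sigma\pi_3',\qquad\xi=\dot\zeta
$$
solve \eqref{lin} with $\nu=0$, $a=\mfa'$, $\tilde V=\ul{V'}$ and
$$
F=-\dot U\cdot\nabla^{\sigma'}U'-\dot\sigma(\cD G'+\ns\pi_3'),\qquad r=\dot\zeta\,\ul{G'\cdot\bN},\qquad g=-\dot\sigma(\ns-\nabla^{\sigma'})\cdot G' .
$$
In the expression of $g$ we have used $\nabla^{\sigma'}\cdot G'=0$. The energy $e=e_{\mfa'}(v,\xi)$ is equivalent to $\Abs{\dot\theta}_2^2$, and $\Abs F_2+\abs r_2\leq C\Abs{\dot\theta}_2$. By \eqref{defp} and \eqref{lip}, $\Abs q_\infty\leq C\Abs{\dot\theta}_{H^3}$. Since $g$ is quadratic in $\dot\zeta$, interpolation between $L^2$ and $H^5$ gives
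$$
\abs{(hq,g)}\leq C\Abs{\dot\theta}_{H^3}\Abs{\dot\theta}_{H^1}\Abs{\dot\theta}_2\leq C\Abs{\dot\theta}_2^{\frac25+\frac45+1}\leq Ce .
$$
Thus $de/dt\leq Ce$ by \eqref{energy}, and $\theta=\theta'$.
\end{proof}

\section{The generalized Zakharov--Craig--Sulem formulation}\label{sect5}

It remains to pass from $(\zeta,U)$ to $(\zeta,\psi,\omega)$. In this section $\nu=0$.

\subsection{Equivalence of the energies}

\begin{proposition}\label{propNRJ}
Let $\zeta\in H^N$ with $\inf h>0$, and let $C=C(\abs\zeta_{H^N},1/\inf h)$.\\
{\bf i.} Let $\psi\in\dot H^2$ and $\omega\in H^{N-1}$, with $\dives\omega=0$ and $\omega_{3,b}\in H_0^{-1/2}$. Then \eqref{defU} has a unique solution $U\in H^1$. If $\cE^N(\zeta,\psi,\omega)$ is finite, then $(\zeta,U)$ is an incompressible state and $\rho^2\leq C\cE^N$.\\
{\bf ii.} Conversely, let $(\zeta,U)$ be an incompressible state, and set $\omega=\curls U$ and $\nabla\psi=\Pi U_\parallel$. Then \eqref{defU} holds and $\cE^N\leq C\rho^2$.
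\end{proposition}
\begin{proof}
By \eqref{flat}, $\dives\omega=0$ means that $\delta^{-1}\dz(\omega\cdot\bN)=-\nabla\cdot(h\omega_h)$. Hence
$$
\ul{\omega\cdot\bN}=\omega_{3,b}-\delta\nabla\cdot\int_{-1}^0h\omega_h,\qquad\Abs{\nd(\omega\cdot\bN)}_{H^{N-2}}\leq C\Abs\omega_{H^{N-1}} .
$$
Let $\tilde f=\nabla^\perp\Delta^{-1}(\ul{\omega\cdot\bN})$. The first relation controls its low frequencies. The second, with \eqref{trace}, controls its high frequencies. We get
\begin{equation}\label{ftilde}
\abs{\tilde f}_2+\abs{\proj\tilde f}_{H^{N-1}}\leq C\big(\Abs\omega_{H^{N-1}}+\abs{\omega_{3,b}}_{H_0^{-1/2}}\big).
\end{equation}
Theorem \ref{thmDC} with $f=\nabla\psi+\tilde f$ and $g=0$ now provides $U\in H^1$. By definition,
\begin{equation}\label{link}
f_{(\beta)}\cdot\be_j=\psi_{(\alpha)}+\pa^\beta\tilde f_j\qquad\mbox{if }\beta\neq0\mbox{ and }\pa^\alpha=\pa^\beta\pa_j .
\end{equation}
Since $\abs{\nabla\psi}_{H^1}\lesssim\abs{\proj\psi}_{H^3}$, the second point of Theorem \ref{thmDC} with $s=N$ proves {\bf i}.

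For {\bf ii}, the third component of $M\omega=\nd\times m$ gives $\ul{\omega\cdot\bN}=\nabla^\perp\cdot U_\parallel$ and $\omega_{3,b}=\nabla^\perp\cdot V_b$. The first identity shows that \eqref{defU} holds. The second gives $\abs{\omega_{3,b}}_{H_0^{-1/2}}\lesssim\abs{V_b}_{H^{1/2}}\lesssim\rho$. Clearly $\Abs\omega_{H^{N-1}}\leq C\rho$. The terms $\abs{\proj\psi}_{H^3}$ and $\abs{\proj\psi_{(\alpha)}}_2$ with $\abs\alpha=1$ are bounded by $C\abs{\ul U}_{H^3}\leq C\rho$. For $\abs\alpha\geq2$ we use \eqref{link} and \eqref{ftilde}, together with $\abs{\proj f_{(\beta)}}_2\leq C\rho$, which follows from \eqref{fbeta}, \eqref{trace} and \eqref{sym}.
\end{proof}

\subsection{Equivalence of the equations}

\begin{proposition}\label{propeq}
Let $\Theta\in E^N_T$ with $\inf h>0$ and $\dives\omega=0$, and let $U$ be given by \eqref{defU}. Then $\Theta$ solves \eqref{ZCS} if and only if $(\zeta,U)$ solves \eqref{reg}. Moreover, the coefficient \eqref{defa} is equal to $1-\delta\ul{\pi_3}$.
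\end{proposition}
\begin{proof}
Both systems contain the equation $\dt\zeta=\kappa$, so we assume it. Then $\cD=\ds_t+U\cdot\ns$ by \eqref{chain}. At the surface, where we omit the underlines, $\cD=\dt+V\cdot\nabla$, and differentiating $\cD\sigma=W$ gives $\cD\pa_j\sigma=\pa_jU\cdot\bN$.

Suppose first that $U$ is Lipschitz in time with values in $H^2$, and let $A=\cD U$. By Lemma \ref{lemcomm} and $\dives U=0$,
\begin{equation}\label{eqA}
\curls A=\cD\omega-\omega\cdot\ns U,\qquad\dives A=K_kU_k,\qquad A_{3,b}=0 .
\end{equation}
At the surface, with $f=U_\parallel=V+W\nabla\sigma$, we have
$$
\cD f_j=A\cdot\bt_j+W\pa_jU\cdot\bN,\qquad V\cdot\nabla f_j=V\cdot\pa_jf+(\omega\cdot\bN)V_j^\perp .
$$
Subtracting these relations, we obtain
\begin{equation}\label{Apar}
A_\parallel=\dt f+\tfrac12\nabla\big(\abs f^2-\abs\bN^2W^2\big)+(\omega\cdot\bN)V^\perp .
\end{equation}
If \eqref{reg} holds, then $A=-\pi$, so that $\curls A=0$ and $A_\parallel=-\nabla\zeta$. By \eqref{eqA}, the former is the third equation of \eqref{ZCS}. Applying $\Pi$ to the latter gives the second equation.

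Conversely, assume \eqref{ZCS}. At the surface $\omega\cdot\ns=\omega_h\cdot\nabla+(\omega\cdot\bN)\ds_3$, and therefore
$$
\cD(\omega\cdot\bN)=(\omega\cdot\ns U)\cdot\bN-(\omega_h\cdot\nabla U)\cdot\bN=(\omega\cdot\bN)\,\ds_3U\cdot\bN=-(\omega\cdot\bN)\nabla\cdot V .
$$
This means that $\dt\tilde f+(1-\Pi)((\omega\cdot\bN)V^\perp)=0$. Adding the gradient of the equation on $\psi$, we see that the right-hand side of \eqref{Apar} equals $-\nabla\zeta$. No time regularity of $U$ has been used so far. The equations now show that $\zeta$, $f$ and $\omega$ are Lipschitz in time with values in $H^3$, $H^2$ and $H^1$ respectively. By Corollary \ref{cordiff}, $U$ is Lipschitz with values in $H^2$. So \eqref{eqA} and \eqref{Apar} apply, and they show that $-A$ solves \eqref{defpi}. Hence $A=-\pi$, which is \eqref{reg}.

At a given time, the identification $A=-\pi$ uses only the time derivative of \eqref{defU} and the value of $\dt\Theta$ prescribed by \eqref{ZCS}. It therefore applies to the derivative $\dt U$ that enters the definition \eqref{defa}, including for the initial data. This gives $\mfa=1+\delta\ul{A_3}=1-\delta\ul{\pi_3}$.
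\end{proof}

\subsection{Proof of Theorem \ref{main}}

By Proposition \ref{propNRJ}, $\Theta^0$ defines an incompressible state of size $\rho_0\leq C\cE^N(\Theta^0)^{1/2}$. By Proposition \ref{propeq}, this state satisfies the assumptions of Theorem \ref{thmEuler}. Let $(\zeta,U)$ be the corresponding solution, and set $\omega=\curls U$ and $\nabla\psi=\Pi U_\parallel$. Then $\Theta=(\zeta,\psi,\omega)$ is continuous in time in $H^2\times\dot H^2\times H^2$, and $\Theta(0)=\Theta^0$. It satisfies \eqref{goal} by Proposition \ref{propNRJ}, and it solves \eqref{ZCS} by Proposition \ref{propeq}.

By the same two propositions, any other solution in $E^N_T$ yields an incompressible solution of \eqref{reg} that is bounded in $H^N$. It coincides with $(\zeta,U)$ by Theorem \ref{thmEuler}, and \eqref{defU} then shows that it has the same $\psi$ and $\omega$.\qed

\end{document}
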